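\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\inv}{\mathrm{inv}}
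\newcommand{\id}{\mathrm{id}}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}

\title[Singularities of $K$-regular projective schemes]{Singularities of projective schemes, twisting, and homotopy invariance of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an affine scheme $U$ of finite type over a field of characteristic zero, we construct a projective compactification of the product of $U$ with a fixed smooth surface which is $K_n$-regular for all $n$, and which has the algebraic $K$-theory and Hochschild homology of a smooth projective scheme. Thus, in contrast with Vorst's conjecture for affine schemes, every singularity type occurs on a $K$-regular projective scheme. This extends examples of Corti\~nas-Haesemeyer-Weibel, Haesemeyer-Weibel, and Satriano-Shen. The main step is to turn a resolution of singularities into a $\bG_m$-scheme with two opposite filtrations, one suited to cdh descent and the other to Hochschild homology. We also show that the surface cannot be replaced by a curve, and we exhibit a singular projective surface whose $K$-theory and $G$-theory agree.
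\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a separated scheme of finite type over a field $k$. It is called \emph{$K_n$-regular} if the pullback
\begin{equation}
  K_n(X) \to K_n(X \times \bA^m)
\end{equation}
is an isomorphism for every $m$, and we call it \emph{$K$-regular} if this holds for all $n \in \Z$. Regular schemes are $K$-regular by a theorem of Quillen. The subject of this paper is the converse problem: what does homotopy invariance of $K$-theory say about the singularities of $X$?

When $X$ is affine, it says that there are none. Vorst \cite{vorst} conjectured that a $K_{d+1}$-regular affine scheme of dimension $d$ is regular. This was proved by Corti\~nas-Haesemeyer-Weibel \cite{CHW} in characteristic zero, and by Kerz-Strunk-Tamme \cite{KST} over perfect fields of positive characteristic. In characteristic zero, $K_2$-regularity already implies normality \cite{HW-normality}, and for local complete intersections it implies regularity \cite{shen}.

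When $X$ is projective, the local obstructions to homotopy invariance form sheaves on $X$, and a nonzero sheaf may have no cohomology. In this way Corti\~nas-Haesemeyer-Weibel \cite{CHW} found a nonreduced projective curve that is $K$-regular. A non-normal example is due to Haesemeyer-Weibel \cite[Theorem 4.3]{HW-line}. Recently Satriano-Shen \cite[Theorem 1.2]{satriano-shen} found $K$-regular projective varieties with cyclic quotient singularities that are not local complete intersections, along with more general sufficient conditions involving torsors and cones. Since some singularities occur, one wants to know which ones do. The problem has a weak and a strong form:
\begin{enumerate}
\item Which singularities occur on $K$-regular projective schemes?
\item Which singularities occur on projective schemes whose $K$-theory and Hochschild homology are identified with those of a smooth projective scheme by a Fourier-Mukai functor, compatibly with products?
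\end{enumerate}
As in Vakil's formulation of Murphy's law \cite{vakil}, we consider singularities up to smooth factors. Our first result answers both questions: all singularities occur.

\begin{theorem}
  \label{thm:main}
  Let $k$ be a field of characteristic zero. There is a smooth, geometrically connected, quasi-projective surface $G$ over $k$ with the following property. For every nonempty affine $k$-scheme $U$ of finite type there are a projective scheme $X$, a smooth projective scheme $Y$, and a Fourier-Mukai functor $\Psi : \Perf(X) \to \Perf(Y)$ such that
  \begin{enumerate}
  \item $X$ contains $U \times G$ as a schematically dense open subscheme,
  \item $\Psi$ induces an isomorphism $\HH_*(X/k) \cong \HH_*(Y/k)$, and
  \item for every separated $k$-scheme $T$ of finite type and every $n \in \Z$, the functor $\Psi$ induces an isomorphism
    \begin{equation}
      K_n(X \times T) \cong K_n(Y \times T).
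    \end{equation}
  \end{enumerate}
  In particular, $X$ is $K$-regular, its negative $K$-groups vanish, and its total Hochschild homology is finite dimensional.
\end{theorem}

The surface $G$ is explicit. Take an elliptic curve $E$ and a line bundle $N$ on $E$ of degree zero and infinite order. Then $G$ is the associated principal $\bG_m$-bundle,
\begin{equation}
  \label{eq:G}
  G = \Spec_E \Big( \bigoplus_{j \in \Z} N^{j} \Big).
\end{equation}
The scheme $Y$ is the disjoint union of $E$ and of schemes $V_i \times E$, where the $V_i$ are the centers and the final variety in a resolution of singularities of a projective closure of $U$.

If $U$ is reduced or irreducible then so is $X$, by (1). Hence no nontrivial local property that descends along smooth morphisms follows from $K$-regularity of a projective variety: it need not be seminormal, Cohen-Macaulay, or Du Bois, and its singularities need not have any symmetry transverse to the smooth factor. When $U$ is a complex variety, a theorem of Shen \cite[Theorem 7.1]{shen} translates the $K$-regularity of $X$ into Hodge theory: the maps $H^q(X,\wedge^p \bL_X) \to H^q(X,\underline{\Omega}^p_X)$ from derived Hodge cohomology to Du Bois cohomology are isomorphisms for all $p$ and $q$.

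\subsection{The dimension of the smooth factor}
In the examples of \cite{CHW} and \cite[Theorem 1.2]{satriano-shen}, a singularity with a positive grading is spread out over an abelian variety, and one extra dimension is enough. Theorem \ref{thm:main} uses two. Our second result is that this cannot be improved, even for zero-dimensional complete intersections $U$.

\begin{theorem}
  \label{thm:optimal}
  Let $k = \overline{\Q}$ and let $C^\circ$ be a smooth connected curve over $k$. Then there is an Artinian local complete intersection $k$-algebra $A$ such that no $K$-regular projective scheme contains $\Spec A \times C^\circ$ as a dense open subscheme.
\end{theorem}

This is proved in Section \ref{sec:curves}. The first step is that $C^\circ$ must have genus one. In that case we take $A$ to be the Jacobian ring of a singularity that is not quasi-homogeneous.

\subsection{From $K$-theory to $G$-theory}
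Another property of regular schemes is that the Cartan map $K_*(X) \to G_*(X)$ is an isomorphism. Its cofiber is the $K$-theory of the singularity category $D^b(\Coh X)/\Perf(X)$, a category that vanishes only when $X$ is regular. Unlike $K$-regularity, this condition does restrict the local rings of $X$ (Remark \ref{rem:cartan}). It does not force them to be regular, as the simplest case of our construction shows.

\begin{theorem}
  \label{thm:cartan}
  Over every field of characteristic zero there is a singular integral projective surface $X$, with hypersurface singularities, such that $K_n(X) \to G_n(X)$ is an isomorphism for all $n \in \Z$.
\end{theorem}

\subsection{Techniques: twisting, opposite filtrations, and descent}
Given a scheme $W$ with an action of $\bG_m$, we can glue copies of $W$ over the charts of $E$ by letting the transition functions of $N$ act. The result is a bundle $W^N \to E$ with fiber $W$. A Hochschild class of weight $j$ on $W$ becomes a local section of $N^j$, and $N^j$ has no cohomology for $j \neq 0$. So the Hochschild homology of $W^N$ involves only the weight zero part of that of $W$. This use of a line bundle of infinite order is due to Corti\~nas-Haesemeyer-Weibel \cite{CHW}, and it also underlies the examples of \cite{satriano-shen}.

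Every singularity occurs on a cone, away from the vertex, and the twisting hides the whole affine cone. The difficulty is to compactify. At infinity the cone over $S$ acquires a copy of $S$ on which $\bG_m$ acts trivially, and there the singularities reappear in weight zero. We remove this copy of $S$ by blowing up, inside the divisor at infinity, the centers of a resolution of $S$. The resulting scheme $W$ is still singular, but its fixed locus consists of smooth pieces. It is a singular birational cobordism in the sense of W{\l}odarczyk \cite{wlodarczyk}, built from deformations to the normal cone \cite[Chapter 5]{fulton}.

The scheme $W$ has two Bia{\l}ynicki-Birula decompositions \cite{BB}, and we need both. The cells of one are line bundles over smooth varieties. They compute every invariant satisfying cdh descent, by an argument of the kind used by Karpenko \cite{karpenko} for motives. The cells of the other are singular cones, and they give a filtration of Hochschild homology by supports. We show that in weight zero each step of this filtration is computed on the opposite, smooth, cell. This is an analog for Hochschild homology of Braden's theorem on hyperbolic localization \cite{braden}, and its proof is a bound on weights in local cohomology in the spirit of Teleman \cite{teleman} and Halpern-Leistner \cite{halpern-leistner}. The cyclotomic trace combines the two computations into a statement about $K$-theory.

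Section \ref{sec:background} collects what we need about localizing invariants and twisting. In Section \ref{sec:construction} we construct $X$, $Y$, and $\Psi$.

In Section \ref{sec:descent} we treat invariants with cdh descent. In Section \ref{sec:hochschild} we treat Hochschild homology and prove Theorem \ref{thm:main}.

Sections \ref{sec:curves} and \ref{sec:cartan} contain the proofs of Theorems \ref{thm:optimal} and \ref{thm:cartan}.

\section{Localizing invariants and twisted schemes}
\label{sec:background}

This section fixes notation and recalls the results on $K$-theory that we use. Our references are Thomason-Trobaugh \cite{TT} and Land-Tamme \cite{LT}. Unless we say otherwise, $k$ is any field. Schemes are separated and of finite type over $k$, products are taken over $k$, and $K$-theory is nonconnective. We write $\HH$ for Hochschild homology over $k$, and all pullback and pushforward functors are derived.

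\subsection{Supports and relative terms}
A \emph{localizing invariant} is a functor $F$ from small $k$-linear idempotent complete stable $\infty$-categories to spectra that sends exact sequences to fiber sequences. We put $F(X) = F(\Perf(X))$. For a closed subscheme $Z \subset X$, let $\Perf(X \on Z)$ be the category of perfect complexes that are acyclic outside $Z$. It does not change when $X$ is replaced by an open neighborhood of $Z$. We use the notation
\begin{align}
  F(X \on Z) &= F(\Perf(X \on Z)) \simeq \fib\big(F(X) \to F(X \setminus Z)\big),\\
  F(X,Z) &= \fib\big(F(X) \to F(Z)\big).
\end{align}
Every localizing invariant satisfies descent for finite Zariski covers and the projective bundle formula.

Let $\pi : L \to Y$ be the total space of a line bundle over a proper scheme, with zero section $s : Y \to L$. Suppose that $L$ is an open subscheme of a scheme $Z$, and let $\partial Z$ be a closed subscheme with support $Z \setminus L$. A complex supported on $s(Y)$ restricts to zero on $\partial Z$, so we have a map
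\begin{equation}
  \label{eq:sigma}
  \sigma_Z : F(Y) \xrightarrow{\ s_*\ } F(L \on Y) \simeq F(Z \on Y) \to F(Z,\partial Z).
\end{equation}

\begin{lemma}
  \label{lem:completion}
  Let $P = L \cup Y_\infty$ be the projective completion of $L$, with $\partial P = Y_\infty$ the section at infinity. Then $\sigma_P$ is an equivalence for every localizing invariant $F$.
\end{lemma}

\begin{proof}
  Write $\pi$ also for the projection $P \to Y$. The functors $\pi^*$ and $\cO(-Y) \otimes \pi^*$ give an equivalence $F(Y) \oplus F(Y) \simeq F(P)$. The functor $s_*$ is the cofiber of the natural map from the second of these to the first, so $\pi^*$ and $s_*$ also give an equivalence. In the latter decomposition, restriction to $Y_\infty \cong Y$ is the projection to the first summand.
\end{proof}

\subsection{A criterion for equivalences in $K$-theory}
An \emph{abstract blow-up} is a proper morphism $f : Z' \to Z$ together with a closed subscheme $A \subset Z$ such that $f$ is an isomorphism over $Z \setminus A$. We say that a localizing invariant $F$ satisfies \emph{cdh descent} if
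\begin{equation}
  f^* : F(Z,A) \to F(Z',f^{-1}(A))
\end{equation}
is an equivalence for every abstract blow-up. Taking $Z'$ to be empty, we get $F(Z) \simeq F(Z_\red)$.

Let $K^{\inv}$ be the fiber of the cyclotomic trace $K \to \TC$. By the theorem of Dundas-Goodwillie-McCarthy \cite{DGM} this is a truncating invariant, and every truncating invariant satisfies cdh descent \cite[Theorem E]{LT}. The following consequence lets us avoid any direct computation in $K$-theory.

\begin{lemma}
  \label{lem:criterion}
  Let $\Psi : \Perf(X) \to \Perf(Y)$ be a $k$-linear exact functor. Suppose that $\HH(\Psi)$ is an equivalence, and that $F(\Psi)$ is an equivalence for every localizing invariant $F$ satisfying cdh descent. Then for every scheme $T$, the functor $\Psi_T = \Psi \otimes_k \id_{\Perf(T)}$ induces an equivalence $K(X \times T) \simeq K(Y \times T)$.
\end{lemma}

\begin{proof}
  The functor $\cC \mapsto K^{\inv}(\cC \otimes_k \Perf(T))$ is a localizing invariant. It satisfies cdh descent, because the product of an abstract blow-up with $T$ is an abstract blow-up. Thus $K^{\inv}(\Psi_T)$ is an equivalence.

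  By the K\"unneth formula, $\HH(\Psi_T)$ is an equivalence. Let $M$ be the cofiber of $\THH(\Psi_T)$. This is a $\THH(k)$-module, which is bounded below by Zariski descent. Since $\HH = \THH \otimes_{\THH(k)} k$, we have $M \otimes_{\THH(k)} k = 0$. The ring $\THH(k)$ is connective with $\pi_0 = k$, so the lowest nonzero homotopy group of $M$ would survive in this tensor product. Hence $M = 0$. It follows that $\TC(\Psi_T)$ is an equivalence, and therefore so is $K(\Psi_T)$.
\end{proof}

\subsection{Twisting by a line bundle}
From now on we fix an elliptic curve $E$ over $k$ and a line bundle $N$ on $E$ of degree zero and infinite order. Such a pair exists over $\Q$, for instance the curve $y^2 + y = x^3 - x$ with the line bundle attached to the point $(0,0)$, and hence over every field of characteristic zero. We shall use the fact that
\begin{equation}
  \label{eq:acyclic}
  H^*(E,N^j) = H^*(E,\Omega^1_E \otimes N^j) = 0 \quad \text{for all } j \neq 0.
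\end{equation}

Let $W$ be a scheme with an action of $\bG_m$. Its \emph{twist} is the bundle $W^N = (G \times W)/\bG_m$ associated to the principal bundle \eqref{eq:G}. Over an open subset $E' \subset E$ on which $N$ is trivialized, it is the product $E' \times W$. We choose signs so that, for a graded algebra $A = \bigoplus_j A_j$,
\begin{equation}
  \label{eq:twisted-algebra}
  (\Spec A)^N = \Spec_E \Big( \bigoplus_{j \in \Z} A_j \otimes_k N^j \Big).
\end{equation}
We refer to $j$ as the \emph{weight}. Twisting is functorial for equivariant morphisms, and it preserves open immersions, closed immersions, schematic density, and reducedness. If the action is trivial then $W^N = W \times E$.

We say that $W$ is \emph{equivariantly projective} if it has an equivariant closed embedding into the projective space of a representation of $\bG_m$. In that case $W^N$ is a closed subscheme of a projective bundle over $E$, so it is projective.

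\section{Doubly filtered compactifications of cones}
\label{sec:construction}

In this section we compactify the affine cone over a projective scheme $S$ without leaving a copy of $S$ in the fixed locus. We first describe the local model for the points that are added.

\subsection{The local model}
\label{sec:local-model}
Let $S$ be a scheme, $\cL$ a line bundle on $S$, and $V \subset S$ a closed subscheme with ideal $\cI$. We set $\cI^n = \cO_S$ for $n \leq 0$, and consider the $\bG_m$-schemes
\begin{equation}
  M(S,\cL) = \Spec_S \Big( \bigoplus_{n \leq 0} \cL^n \Big), \qquad
  D(S,V,\cL) = \Spec_S \Big( \bigoplus_{n \in \Z} \cI^n \otimes \cL^n \Big),
\end{equation}
where the $n$-th summand has weight $n$. Thus $M = M(S,\cL)$ is the total space of a line bundle over $S$, and we identify $S$ with its zero section. The scheme $D = D(S,V,\cL)$ is the deformation to the normal cone of $V$, twisted by $\cL$. Over an affine open subset $\Spec R \subset S$ on which $\cL^{-1}$ has a generator $t$, we have
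\begin{equation}
  \label{eq:rees}
  M = \Spec R[t], \qquad D = \Spec R[t, I t^{-1}],
\end{equation}
where $t$ has weight $-1$.

There are two closed subschemes of $D$ that matter to us:
\begin{equation}
  C = \{t = 0\} = \Spec_S \Big( \bigoplus_{n \geq 0} \cI^n/\cI^{n+1} \otimes \cL^n \Big), \qquad
  L = \{I t^{-1} = 0\} = M(V,\cL|_V).
\end{equation}
The cone $C$ may be very singular, whereas $L$ is a line bundle over $V$. Their intersection is the zero section $V$ of $L$.

\begin{lemma}
  \label{lem:blow-up}
  Let $S' = \Bl_V S$ and $\cL' = \cI\cO_{S'} \otimes \cL$. Then $\Bl_V M$ is the union of two invariant open subschemes, isomorphic to $D$ and to $M' = M(S',\cL')$. The complement of $D$ is the zero section $S' \subset M'$, and the complement of $M'$ is $L \subset D$. The preimage of $M \setminus S$ is $D \setminus C$.
\end{lemma}

\begin{proof}
  In the notation of \eqref{eq:rees}, we are blowing up the ideal $(I,t)$ of $R[t]$. The chart of $t$ is $D$. The chart of $a \in I$ is the spectrum of the subring $R[I/a][t/a]$ of $R[1/a][t]$, which is a polynomial ring in $t/a$ over the chart $R[I/a]$ of $S'$. Since $t/a$ is a generator of $\cL'^{-1}$, these charts glue to $M'$. The chart of $a$ meets $D$ in the locus where $t/a$ is invertible, and in $D$ this is the locus where $a/t$ is invertible. This identifies the two complements. Finally, the preimage of $M \setminus S$ is the locus where $t$ is invertible, and it lies in $D$.
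\end{proof}

\subsection{Opposite filtrations}
The next definition lists the properties of the compactification that our arguments use.

\begin{definition}
  \label{def:filtered}
  An equivariantly projective $\bG_m$-scheme $W$ is \emph{doubly filtered} if it is equipped with invariant open subschemes $Q_i$ and invariant reduced closed subschemes $Z_i$,
  \begin{equation}
    Q_0 \subset Q_1 \subset \dots \subset Q_r = W, \qquad Z_0 \subset Z_1 \subset \dots \subset Z_r = W_\red,
  \end{equation}
  satisfying the following conditions.
  \begin{enumerate}
  \item $Q_0 = \Spec B$ for a graded algebra $B = \bigoplus_{n \geq 0} B_n$ with $B_0 = k$, and $Z_0$ is the vertex $\Spec B_0$.
  \item For $1 \leq i \leq r$ there is an invariant open subscheme $D_i \subset Q_i$ that is equivariantly isomorphic to a scheme $D(S_{i-1},V_i,\cL_{i-1})$ with $V_i$ smooth and projective. Its subschemes $C_i$ and $L_i$ from Section \ref{sec:local-model} satisfy, as sets,
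    \begin{equation}
      C_i = Q_i \setminus Q_{i-1}, \qquad L_i = Z_i \setminus Z_{i-1}.
    \end{equation}
  \end{enumerate}
\end{definition}

We put $V_0 = L_0 = Z_0$. Each $L_i$ is smooth, and hence is an open subscheme of $Z_i$. By induction on $i$ we have
\begin{equation}
  \label{eq:opposite}
  Z_i \subset Q_i, \qquad Z_i \cap C_i = L_i \cap C_i = V_i \quad (i \geq 1).
\end{equation}

\begin{example}
  \label{ex:cusp}
  Let $W$ be the projective cuspidal cubic, the union of $Q_0 = \Spec k[x^2,x^3]$ and $D_1 = \Spec k[x^{-1}]$, where $x$ has weight one. It is doubly filtered with $r = 1$ and $S_0 = V_1 = \Spec k$. Here $C_1$ is the point at infinity and $L_1 = D_1$.
\end{example}

\subsection{Existence}
Let us say that a projective scheme $S$ is \emph{resolvable} if there is a sequence
\begin{equation}
  \label{eq:resolution}
  S_0 = S, \qquad S_i = \Bl_{V_i} S_{i-1} \quad (1 \leq i \leq r), \qquad S_r = \emptyset,
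\end{equation}
in which each $V_i \subset S_{i-1}$ is a smooth closed subscheme.

\begin{lemma}
  \label{lem:resolvable}
  In characteristic zero, every projective scheme is resolvable.
\end{lemma}

\begin{proof}
  Resolution of singularities in its strong form \cite{hironaka, temkin} says that a reduced scheme of finite type over $k$ can be made smooth by finitely many blow-ups whose centers are smooth closed subschemes. Apply this to $S_\red$. For $V \subset S_\red$ we have $(\Bl_V S)_\red = \Bl_V(S_\red)$, since the right-hand side is a reduced closed subscheme of $\Bl_V S$ that contains the dense subset $S \setminus V$. So we may blow up the same centers in $S$, and we reach a scheme $S_{r-1}$ whose reduction is smooth. Take $V_r = (S_{r-1})_\red$. Its ideal is nilpotent, so $S_r$ is empty.
\end{proof}

\begin{proposition}
  \label{prop:existence}
  Let $B$ be a finitely generated graded algebra with $B_0 = k$, generated in degree one, and suppose that $S = \Proj B$ is resolvable. Then there is a doubly filtered scheme $W$ such that $Q_0 = \Spec B$ and $Q_0$ is schematically dense in $W$.
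\end{proposition}

\begin{proof}
  Choose a sequence \eqref{eq:resolution}. Let $W_0 = \Proj B[z]$ be the projective cone, with the action that gives $B_n$ weight $n$ and $z$ weight zero. It is the union of $Q_0 = \{z \neq 0\} = \Spec B$ and the complement of the vertex, which is $M_0 = M(S_0,\cL_0)$ for $\cL_0 = \cO_S(1)$. The complement of $Q_0$ is the zero section $S_0 \subset M_0$.

  Suppose that we have constructed $W_{i-1}$, with an invariant open subscheme $M_{i-1} = M(S_{i-1},\cL_{i-1})$. The zero section $S_{i-1}$ is projective, hence closed in $W_{i-1}$, and we define
  \begin{equation}
    W_i = \Bl_{V_i} W_{i-1}.
  \end{equation}
  By Lemma \ref{lem:blow-up}, the preimage of $M_{i-1}$ is the union of $M_i = M(S_i,\cL_i)$ and $D_i = D(S_{i-1},V_i,\cL_{i-1})$. The centers are invariant, so each $W_i$ is equivariantly projective. We set
  \begin{equation}
    Q_i = W_i \setminus S_i, \qquad Z_i = (W_i \setminus M_i)_\red, \qquad W = W_r.
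  \end{equation}

  The map $W_i \to W_{i-1}$ is an isomorphism over $Q_{i-1}$, which contains $Z_{i-1}$. So we may regard $Q_{i-1}$ as an open subscheme of $W_i$, and Lemma \ref{lem:blow-up} gives
  \begin{equation}
    Q_i = Q_{i-1} \cup D_i = Q_{i-1} \sqcup C_i, \qquad Z_i = Z_{i-1} \sqcup L_i.
  \end{equation}
  In particular all the $Q_i$ are open in $W$. Each $Z_i$ is projective and contained in $Q_i$, so it is closed in $W$. Since $S_r$ and $M_r$ are empty, $Q_r = W$ and $Z_r = W_\red$.

  Finally, the pullback of an effective Cartier divisor under a blow-up is an effective Cartier divisor. Thus $Q_0$ is the complement of an effective Cartier divisor in $W$, namely the pullback of $S_0$, and it is schematically dense.
\end{proof}

\subsection{The functor}
\label{sec:functor}
Let $W$ be any doubly filtered scheme. We define
\begin{equation}
  X = W^N, \qquad Y_i = V_i \times E, \qquad Y = \coprod_{i=0}^r Y_i.
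\end{equation}
Then $X$ is projective, and $Y$ is smooth and projective. For $i \geq 1$, the locally closed subscheme $L_i^N \subset X$ is the total space of a line bundle $\pi_i : L_i^N \to Y_i$, whose zero section we denote by $s_i$. For $i = 0$ we let $\pi_0$ be the identity of $L_0^N = Y_0$.

Let $\Gamma_i \subset X \times Y_i$ be the closure of the graph of $\pi_i$, with the reduced structure. It has two projections
\begin{equation}
  \xymatrix{ Z_i^N & \Gamma_i \ar[l]_-{p_i} \ar[r]^-{q_i} & Y_i. }
\end{equation}
The graph of $\pi_i$ is closed in $L_i^N \times Y_i$, so $p_i$ is an isomorphism over $L_i^N$. Since $q_i$ is proper and $Y_i$ is smooth, the formula
\begin{equation}
  \Psi_i = q_{i*} \, p_i^*
\end{equation}
defines a functor $\Perf(Z_i^N) \to \Perf(Y_i)$. We also write $\Psi_i$ for its composite with the restriction from any subscheme of $X$ that contains $Z_i^N$. The functor of Theorem \ref{thm:main} is
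\begin{equation}
  \Psi = (\Psi_0,\dots,\Psi_r) : \Perf(X) \to \Perf(Y),
\end{equation}
the Fourier-Mukai functor with kernel $\bigoplus_i \cO_{\Gamma_i}$.

\section{Descent along the closed filtration}
\label{sec:descent}

We now verify the second hypothesis of Lemma \ref{lem:criterion}, keeping the notation of Section \ref{sec:functor}. Only the closed subschemes $Z_i$ are involved, and the order of $N$ plays no role. The point is that, in the presence of cdh descent, the contribution of a cell does not depend on how it is compactified.

\begin{lemma}
  \label{lem:cell}
  Let $F$ be a localizing invariant satisfying cdh descent. Let $L$ be the total space of a line bundle over a smooth projective scheme $Y$, and let $Z$ be a proper scheme containing $L$ as an open subscheme. Then the map $\sigma_Z : F(Y) \to F(Z,\partial Z)$ of \eqref{eq:sigma} is an equivalence.
\end{lemma}

\begin{proof}
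  Let $P$ be the projective completion of $L$, and let $Z'$ be the reduced closure of the diagonal copy of $L$ in $Z \times P$. The projections $Z' \to Z$ and $Z' \to P$ are proper, and they are isomorphisms over $L$. By cdh descent, which also lets us ignore the scheme structures on the boundaries, the pullbacks
  \begin{equation}
    F(Z,\partial Z) \to F(Z',\partial Z') \leftarrow F(P,\partial P)
  \end{equation}
  are equivalences. On complexes supported on $Y$ both pullbacks are the identity of $\Perf(L \on Y)$, so they carry $\sigma_Z$ and $\sigma_P$ to $\sigma_{Z'}$. We conclude by Lemma \ref{lem:completion}.
\end{proof}

\begin{proposition}
  \label{prop:cdh}
  Let $W$ be doubly filtered, and let $F$ be a localizing invariant satisfying cdh descent. Then $F(\Psi) : F(X) \to F(Y)$ is an equivalence.
\end{proposition}

\begin{proof}
  As $F(X) \simeq F(X_\red) = F(Z_r^N)$, it is enough to show by induction on $i$ that
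  \begin{equation}
    (\Psi_0,\dots,\Psi_i) : F(Z_i^N) \to \bigoplus_{j \leq i} F(Y_j)
  \end{equation}
  is an equivalence. For $i = 0$ it is the identity. For $i \geq 1$, the functors $\Psi_j$ with $j < i$ factor through the restriction to $Z_{i-1}^N$. Hence we have a map of fiber sequences
  \begin{equation}
    \xymatrix{
      F(Z_i^N,Z_{i-1}^N) \ar[r] \ar[d]_-{\psi} & F(Z_i^N) \ar[r] \ar[d] & F(Z_{i-1}^N) \ar[d] \\
      F(Y_i) \ar[r] & \bigoplus_{j \leq i} F(Y_j) \ar[r] & \bigoplus_{j < i} F(Y_j),
    }
  \end{equation}
  where $\psi$ is induced by $\Psi_i$. Since $p_i$ is an isomorphism over $L_i^N$, we have $\Psi_i \circ s_{i*} \simeq \pi_{i*} s_{i*} \simeq \id$. Thus $\psi$ is a left inverse of the map $\sigma_{Z_i^N}$, which is an equivalence by Lemma \ref{lem:cell}. So $\psi$ is an equivalence, and the induction continues.
\end{proof}

\section{Hochschild homology along the open filtration}
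\label{sec:hochschild}

Hochschild homology does not satisfy cdh descent, so the argument of Section \ref{sec:descent} does not apply to it. We use the open subschemes $Q_i$ instead, and this is where the twisting is needed.

\subsection{Reduction to weight zero}
For a graded commutative algebra $A$, the Hochschild complex is a direct sum $\HH(A) = \bigoplus_j \HH(A)_j$ according to total weight. The following lemma is a general form of the vanishing behind the example in \cite{CHW}.

\begin{lemma}
  \label{lem:weights}
  Let a commutative square of graded commutative $k$-algebras be given. If the functor $A \mapsto \HH(A)_0$ takes it to a homotopy cartesian square, then so does the functor $A \mapsto \HH((\Spec A)^N)$. Likewise, if the first functor takes a graded homomorphism to an equivalence, then so does the second.
\end{lemma}

\begin{proof}
  Let $\cA$ be the sheaf of graded algebras in \eqref{eq:twisted-algebra}. Choose a finite cover of $E$ by affine open subsets on which $N$ is trivial. By Zariski descent, $\HH((\Spec A)^N)$ is the homotopy limit of the finite diagram formed by the complexes $\HH(\cA(E'))$, where $E'$ runs over the intersections of members of the cover. So it splits, naturally in $A$, as a direct sum of complexes
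  \begin{equation}
    \Phi_j(A) = \operatorname{holim}_{E'} \HH(\cA(E'))_j.
  \end{equation}

  We claim that $\Phi_j(A)$ is acyclic for $j \neq 0$. A trivialization of $N$ on $E'$ identifies $\cA(E')$ with $\cO(E') \otimes A$, and $\HH_*(\cO(E')) = \cO(E') \oplus \Omega^1(E')[1]$. The Hochschild complex of $\cA(E')$ \emph{relative to} $\cO(E')$ is canonically $N^j(E') \otimes_k \HH(A)_j$ in weight $j$. Thus the K\"unneth formula gives exact sequences
  \begin{equation}
    0 \to (\Omega^1_E \otimes N^j)(E') \otimes_k \HH_{n-1}(A)_j \to \HH_n(\cA(E'))_j \to N^j(E') \otimes_k \HH_n(A)_j \to 0.
  \end{equation}
  The maps do not depend on the trivialization. Indeed, the second is the map from absolute to relative Hochschild homology. The first is the shuffle product of a $1$-form with any lift of a relative class, and the lift does not matter because $\Omega^2_E = 0$. So these sequences are compatible with restriction in $E'$. By \eqref{eq:acyclic}, the outer terms have no \v{C}ech cohomology when $j \neq 0$, and hence neither does the middle term. The claim follows from the spectral sequence of the finite cover.

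  In weight zero, a trivialization gives an equivalence $\HH(\cA(E'))_0 \simeq \HH(\cO(E')) \otimes_k \HH(A)_0$ that is natural in $A$. So the given square becomes homotopy cartesian on each $E'$, and therefore also in the limit $\Phi_0$. The same argument applies to a single homomorphism.
\end{proof}

\begin{corollary}
  \label{cor:cone}
  Let $\cA = \bigoplus_{n \geq 0} \cA_n$ be a graded quasi-coherent algebra of finite type on a scheme $V$, with $\cA_0 = \cO_V$. Then restriction to the vertex section gives an equivalence
  \begin{equation}
    \HH\big((\Spec_V \cA)^N\big) \simeq \HH(V \times E).
  \end{equation}
\end{corollary}

\begin{proof}
  By Zariski descent we may assume that $V$ is affine. For an algebra $A$ in nonnegative weights, the complex $\HH(A)_0$ is the Hochschild complex of $A_0$. So Lemma \ref{lem:weights} applies to $A \to A_0$.
\end{proof}

\subsection{The local model}
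Let $C$ and $L$ be the subschemes of $D = D(S,V,\cL)$ introduced in Section \ref{sec:local-model}. The functions on $D$ have weights of both signs, so the weight zero part of $\HH(D)$ is large: it contains $\HH(S)$. With supports on $C$ the situation is different. The next lemma is the main computation of the paper, and it requires no hypothesis on $R$ or $I$.

\begin{lemma}
  \label{lem:rees}
  Let $R$ be a commutative $k$-algebra and $I \subset R$ an ideal. Put $A = R[t,It^{-1}]$ and $\bar{A} = A/(It^{-1}) = (R/I)[t]$, where $t$ has weight $-1$. Then the functor $\HH(-)_0$ takes the square
  \begin{equation}
    \label{eq:square}
    \xymatrix{
      A \ar[r] \ar[d] & A[t^{-1}] \ar[d] \\
      \bar{A} \ar[r] & \bar{A}[t^{-1}]
    }
  \end{equation}
  to a homotopy cartesian square.
\end{lemma}

\begin{proof}
  The four algebras are torsion free, hence flat, over $k[t]$. We first consider Hochschild homology relative to $k[t]$, which is then computed by the usual Hochschild complexes. Let $J$ be the kernel of the termwise surjection
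  \begin{equation}
    \HH(A/k[t]) \to \HH(\bar{A}/k[t]).
  \end{equation}
  It is a complex of flat graded $k[t]$-modules, and its formation commutes with reduction modulo $t$. Now $A/tA = \gr_I R$ lies in nonnegative weights, and $\bar{A}/t\bar{A} = R/I$ is its part of weight zero. Therefore
  \begin{equation}
    J/tJ = \ker\big(\HH(\gr_I R) \to \HH(R/I)\big)
  \end{equation}
  lies in weights $\geq 1$.

  Relative Hochschild complexes commute with inverting $t$. So the total cofiber of $\HH(-/k[t])$ on the square \eqref{eq:square} is a shift of $J[t^{-1}]/J$. This complex is the increasing union of the subcomplexes $t^{-m}J/J$, whose successive quotients are $t^{-m}(J/tJ)$ for $m \geq 1$. Since $t^{-m}$ has weight $m$, it lies in weights $\geq 2$. Thus the functors $\HH(-/k[t])_0$ and $\HH(-/k[t])_1$ both take \eqref{eq:square} to a homotopy cartesian square.

  It remains to pass from $k[t]$ to $k$. There is a cofiber sequence of graded $\HH(k[t])$-modules
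  \begin{equation}
    k[t]\,dt\,[1] \to \HH(k[t]) \to k[t],
  \end{equation}
  in which $dt$ has weight $-1$. For a graded $k[t]$-algebra $A'$ we have $\HH(A'/k[t]) \simeq \HH(A') \otimes_{\HH(k[t])} k[t]$. Tensoring the sequence with $\HH(A')$ and taking weight zero gives a natural cofiber sequence
  \begin{equation}
    \HH(A'/k[t])_1[1] \to \HH(A')_0 \to \HH(A'/k[t])_0,
  \end{equation}
  and the lemma follows.
\end{proof}

\begin{proposition}
  \label{prop:local}
  Suppose that $V$ is smooth and projective, and let $\pi : L^N \to V \times E$ be the projection. Then restriction and pushforward give equivalences
  \begin{equation}
    \HH(D^N \on C^N) \xrightarrow{\ \sim\ } \HH(L^N \on V \times E) \xrightarrow{\ \pi_*\ } \HH(V \times E).
  \end{equation}
\end{proposition}

\begin{proof}
  The first map is an equivalence if and only if $\HH$ takes the square formed by $D^N$, $L^N$, $(D \setminus C)^N$ and $(L \setminus V)^N$ to a homotopy cartesian square. By Zariski descent over $S$, we may assume that $S$ is affine and $\cL$ is trivial. The square is then the twist of \eqref{eq:square}, and we apply Lemmas \ref{lem:rees} and \ref{lem:weights}.

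  For the second map, put $Y' = V \times E$ and let $s$ be the zero section of $L^N$. Since $\pi_* s_* \simeq \id$, it is enough to show that $s_*$ is an equivalence. Let $P = L^N \cup Y'_\infty$ be the projective completion. Then $P \setminus s(Y')$ is the twist of a line bundle over $V$ whose fiber coordinate has weight $+1$, and $Y'_\infty$ is its zero section. By Corollary \ref{cor:cone}, the restriction $\HH(P \setminus s(Y')) \to \HH(Y'_\infty)$ is an equivalence, and hence so is
  \begin{equation}
    \HH(L^N \on Y') \simeq \HH(P \on Y') \to \HH(P,Y'_\infty).
  \end{equation}
  The composite of this map with $s_*$ is $\sigma_P$, which is an equivalence by Lemma \ref{lem:completion}.
\end{proof}

\subsection{From local to global}
We return to the notation of Section \ref{sec:functor}. The relations \eqref{eq:opposite} say that $\Psi$ is triangular with respect to the filtration by supports.

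\begin{proposition}
  \label{prop:hochschild}
  Let $W$ be doubly filtered. Then $\HH(\Psi) : \HH(X) \to \HH(Y)$ is an equivalence.
\end{proposition}

\begin{proof}
  Put $Q_{-1} = \emptyset$ and $C_0 = Q_0$, and let $\cP_i = \Perf(X \on X \setminus Q_{i-1}^N)$. Then $\cP_0 = \Perf(X)$ and $\cP_{r+1} = 0$. For $j \leq i$ we have $Z_j \subset Q_i$, so $\Psi_j$ factors through the restriction to $Q_i^N$ and vanishes on $\cP_{i+1}$. By the localization theorem of \cite{TT}, we get a map of exact sequences of categories
  \begin{equation}
    \xymatrix{
      \cP_{i+1} \ar[r] \ar[d] & \cP_i \ar[r] \ar[d] & \Perf(Q_i^N \on C_i^N) \ar[d]^-{\Psi_i} \\
      \prod_{j > i} \Perf(Y_j) \ar[r] & \prod_{j \geq i} \Perf(Y_j) \ar[r] & \Perf(Y_i).
    }
  \end{equation}
  By descending induction on $i$, it is enough to show that the functor on the right is an equivalence on Hochschild homology.

  For $i = 0$ it is the restriction from $(\Spec B)^N$ to the vertex section, and Corollary \ref{cor:cone} applies. For $i \geq 1$ its source is $\Perf(D_i^N \on C_i^N)$, because $D_i$ is an open neighborhood of $C_i$ in $Q_i$. By \eqref{eq:opposite}, the restriction to $Z_i^N$ of a complex supported on $C_i^N$ is supported on the zero section of $L_i^N$. Over $L_i^N$ the map $p_i$ is an isomorphism and $q_i = \pi_i$. So the functor is restriction to $L_i^N$ followed by $\pi_{i*}$, and Proposition \ref{prop:local} applies.
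\end{proof}

We can now put together the results of this section and the previous one.

\begin{theorem}
  \label{thm:general}
  Let $k$ be any field, $E$ an elliptic curve over $k$, and $N$ a line bundle on $E$ of degree zero and infinite order. Let $W$ be a doubly filtered scheme, and let $X = W^N$, $Y$, and $\Psi$ be as in Section \ref{sec:functor}. Then $\Psi$ induces equivalences
  \begin{equation}
    \HH(X) \simeq \HH(Y), \qquad K(X \times T) \simeq K(Y \times T)
  \end{equation}
  for every scheme $T$. In particular $X$ is $K$-regular.
\end{theorem}

\begin{proof}
  The equivalences follow from Propositions \ref{prop:cdh} and \ref{prop:hochschild} and Lemma \ref{lem:criterion}. The functors $\Psi_T$ commute with pullback in the variable $T$. So they identify $K(X) \to K(X \times \bA^m)$ with $K(Y) \to K(Y \times \bA^m)$, which is an equivalence because $Y$ is smooth.
\end{proof}

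\begin{proof}[Proof of Theorem \ref{thm:main}]
  Choose finitely many algebra generators of $\cO(U)$, and let $\cO(U)_{\leq n}$ be the span of the monomials of degree at most $n$ in them. The graded algebra
  \begin{equation}
    B = \bigoplus_{n \geq 0} \cO(U)_{\leq n} \, x^n \subset \cO(U)[x]
  \end{equation}
  is finitely generated in degree one, with $B_0 = k$. The element $x$ is not a zero divisor, and $B[x^{-1}] = \cO(U)[x^{\pm 1}]$. By Lemma \ref{lem:resolvable} and Proposition \ref{prop:existence}, there is a doubly filtered scheme $W$ in which $\Spec B$, and hence $\Spec B[x^{-1}]$, is open and schematically dense. By \eqref{eq:twisted-algebra}, the twist of $\Spec B[x^{-1}]$ is $U \times G$. So $X = W^N$ satisfies (1), and Theorem \ref{thm:general} gives (2), (3), and $K$-regularity. The remaining assertions hold for $X$ because they hold for $Y$.
\end{proof}

\begin{remark}
  The characteristic of $k$ was used only to find $N$ and to resolve singularities. Reduced schemes of dimension at most two over a perfect field can be resolved by blow-ups with smooth centers \cite{CJS}. So Theorem \ref{thm:main} holds for $\dim U \leq 2$ over every perfect field that carries an elliptic curve with a point of infinite order.
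\end{remark}

\section{$K$-regular projective curves}
\label{sec:curves}

In this section we prove Theorem \ref{thm:optimal}. We take $k = \overline{\Q}$, so that differentials over $k$ and over $\Q$ agree. Let $C^\circ$ be a smooth connected curve, and write $C$ for its smooth compactification. Let $A$ be an Artinian local complete intersection $k$-algebra of length $\ell \geq 3$ and embedding dimension $c$.

Suppose that $X$ is a $K$-regular projective scheme containing $\Spec A \times C^\circ$ as a dense open subscheme. Then $X_\red$ is an integral curve with normalization $C$. We write $\nu : C \to X$ for the natural map, $\fn \subset \cO_X$ for the nilradical, $\bL_X$ for the cotangent complex, and
\begin{equation}
  \tau = \ker(\Omega^1_X \to \nu_* \Omega^1_C).
\end{equation}

\subsection{Acyclic sheaves}
On a curve there can be no cancellation between the local obstructions to $K$-regularity.

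\begin{lemma}
  \label{lem:sheaves}
  The following sheaves have $H^0 = H^1 = 0$: the sheaves $\fn$ and $\tau$, the sheaves $\Omega^p_X$ for $p \geq 2$, and the homology sheaves $\cH_q(\wedge^p \bL_X)$ for $q \geq 1$. In particular, none of them has a nonzero subsheaf of finite length.
\end{lemma}

\begin{proof}
  Let $\mathcal{NK}_n$ be the Zariski sheaf associated to the groups $NK_n = K_n(- \times \bA^1)/K_n(-)$. Since $X$ has dimension one, the descent spectral sequence reduces to exact sequences
  \begin{equation}
    0 \to H^1(X,\mathcal{NK}_{n+1}) \to NK_n(X) \to H^0(X,\mathcal{NK}_n) \to 0.
  \end{equation}
  So all the sheaves $\mathcal{NK}_n$ are acyclic. Let $\cC^p$ be the cone of the map from $\wedge^p \bL_X$ to the derived pushforward $\underline{\Omega}^p_X$ of the cdh sheafification of $\Omega^p$. A theorem of Corti\~nas-Haesemeyer-Walker-Weibel \cite{CHWW}, stated in this form in \cite[Section 2.4]{shen}, gives
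  \begin{equation}
    \mathcal{NK}_n \cong \bigoplus_{p \geq 0} \cH^{p-n}(\cC^p) \otimes_\Q t\Q[t].
  \end{equation}
  Hence every cohomology sheaf of every $\cC^p$ is acyclic. For our curve, $\underline{\Omega}^0_X$ is the structure sheaf of the seminormalization of $X_\red$, we have $\underline{\Omega}^1_X = \nu_*\Omega^1_C$, and $\underline{\Omega}^p_X = 0$ for $p \geq 2$. So the sheaves in the statement are the cohomology sheaves of the $\cC^p$ in negative degrees.
\end{proof}

\subsection{The genus}
We have no control in advance over the points of $X$ outside $\Spec A \times C^\circ$. Lemma \ref{lem:sheaves} provides some.

\begin{lemma}
  \label{lem:lci}
  The scheme $X$ is a local complete intersection, of embedding dimension $c+1$ at every closed point.
\end{lemma}

\begin{proof}
  Let $x \in X$ be a closed point, of embedding dimension $e$. We have $e \geq c+1 \geq 2$ by semicontinuity. If $e > c+1$, then $\Omega^e_X$ is a nonzero sheaf of finite length, contrary to Lemma \ref{lem:sheaves}. So $e = c+1$.

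  Let $b \geq c$ be the minimal number of equations of $X$ at $x$ in a smooth scheme of dimension $e$. The complex $\bL_X \otimes k(x)$ has homology of dimensions $e$ and $b$ in degrees $0$ and $1$. For $q \geq 1$, the lowest homology group of its $(e+q)$-th derived exterior power is therefore $\wedge^e(k^e) \otimes \mathrm{Sym}^q(k^b)$, in degree $q$. By Nakayama's lemma, the stalk $H$ of $\cH_q(\wedge^{e+q}\bL_X)$ at $x$ needs exactly $\binom{q+b-1}{b-1}$ generators. At the generic point $\eta$ of $X$, the complex $\bL_X$ has the form $\cO^c \to \cO^e$, so $H_\eta$ has length at most $\ell \binom{q+c-1}{c-1}$.

  Choose a non-nilpotent element $h$ in the maximal ideal of $\cO_{X,x}$. By Lemma \ref{lem:sheaves} it is not a zero divisor on $H$, and so
  \begin{equation}
    \binom{q+b-1}{b-1} \leq \length(H/hH) = \length(H_\eta) \cdot \length(\cO_{X_\red,x}/h).
  \end{equation}
  The right-hand side is $O(q^{c-1})$ as $q \to \infty$. Hence $b = c$, which is the codimension.
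\end{proof}

Let $\Sigma \subset \cO_X$ be the annihilator of $\fn$. It is an $\cO_{X_\red}$-module, whose generic stalk is the socle of $\cO_{X,\eta}$. Since $\cO_{X_\red}$ is torsion free, $\Sigma \subset \fn$, and so $H^0(X,\Sigma) = 0$.

\begin{lemma}
  \label{lem:genus}
  The curve $X_\red$ has arithmetic genus one, and $\chi(\Sigma) = 0$.
\end{lemma}

\begin{proof}
  Let $g$ be the arithmetic genus of $X_\red$. As $\fn$ is acyclic, $\chi(\cO_X) = 1-g$. By Lemma \ref{lem:lci} the dualizing sheaf $\omega_X$ is a line bundle; let $d$ be its degree on $X_\red$. Serre duality and Riemann-Roch give
  \begin{equation}
    g - 1 = \chi(\omega_X) = \chi(\cO_X) + \ell d,
  \end{equation}
  so $\ell d = 2g-2$. Since $\ell \geq 3$, this excludes $g = 0$. Duality for the inclusion of $X_\red$ gives $\Sigma \cong \omega_{X_\red} \otimes \omega_X^{-1}$, and hence
  \begin{equation}
    \chi(\Sigma) = g - 1 - d = (g-1)(1 - 2/\ell).
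  \end{equation}
  This is at most zero, because $\Sigma$ has no sections. So $g = 1$.
\end{proof}

\subsection{Two algebras}
The first of the next two lemmas deals with curves of genus different from one, and the second with curves of genus one. Together they prove Theorem \ref{thm:optimal}.

\begin{lemma}
  If $X$ exists for $A = k[\epsilon]/(\epsilon^3)$, then $C$ has genus one.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:lci}, near any closed point $X$ is a divisor in a smooth surface. Its equation is $h^3$, where $h$ is an equation for $X_\red$. In local coordinates $u,v$ we have
  \begin{equation}
    \Omega^2_X \cong \cO/(h^3,\, h^2 \partial_u h,\, h^2 \partial_v h).
  \end{equation}
  The submodule generated by $h^2$ is $\cO/(h,\partial_u h,\partial_v h)$, which has finite length. It vanishes by Lemma \ref{lem:sheaves}, so $X_\red$ is smooth. Now apply Lemma \ref{lem:genus}.
\end{proof}

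The second algebra has a nonzero nilpotent element with vanishing differential. Failures of the Poincar\'e lemma of this kind go back to Reiffen \cite{reiffen}.

\begin{lemma}
  Let $\phi = u^5 + v^5 + u^3v^3$ and $A = k[[u,v]]/(\partial_u \phi, \partial_v \phi)$. If $C$ has genus one, then $X$ does not exist.
\end{lemma}

\begin{proof}
  The initial forms of the two relations are $5u^4$ and $5v^4$, which form a regular sequence. So $A$ is a complete intersection with associated graded ring $k[u,v]/(u^4,v^4)$, and its socle is spanned by $u^3v^3$. Let $f \in A$ be the class of $\phi$. From $u\,\partial_u \phi + v\,\partial_v \phi = 5\phi + u^3v^3$ we get $f = -u^3v^3/5$. Thus $f$ spans the socle, and $df = 0$ in $\Omega^1_A$.

  Suppose that $X$ exists. By Lemma \ref{lem:genus}, the arithmetic and geometric genera of $X_\red$ agree. So $X_\red = C$, and $\Sigma$ is a line bundle of degree zero on $C$. We have $\cO_{X,\eta} = A \otimes k(C)$ and $\Sigma_\eta = f \otimes k(C)$, and therefore
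  \begin{equation}
    \Sigma = f \otimes \cO_C(\Delta)
  \end{equation}
  for a divisor $\Delta$ of degree zero. Since $\Sigma$ has no sections, $\Delta \neq 0$.

  Let $\Sigma' \subset \tau$ be the $\cO_X$-submodule generated by the differentials of local sections of $\Sigma$. By Lemma \ref{lem:sheaves}, the stalks of $\tau$ embed in its generic stalk, where
  \begin{equation}
    d(f \otimes g) = f \otimes dg \in f \otimes \Omega^1_{k(C)} \qquad (g \in k(C)).
  \end{equation}
  Let $t$ be a uniformizer at a point of $C$ where $\Delta$ has multiplicity $n$. The differentials of the elements of $t^{-n}\cO_C$ generate $t^{-n-1}\cO_C\,dt$ if $n \neq 0$, and $\cO_C\,dt$ if $n = 0$. Hence
  \begin{equation}
    \Sigma' \cong \Omega^1_C(\Delta + \Delta'),
  \end{equation}
  where $\Delta'$ is the sum of the points in the support of $\Delta$. This is a line bundle of positive degree on a curve of genus one, so it has a nonzero section. That contradicts $H^0(X,\tau) = 0$.
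\end{proof}

\section{The Cartan map and further questions}
\label{sec:cartan}

\subsection{A bundle of cuspidal cubics}
For Theorem \ref{thm:cartan} it is enough to twist a positively graded singularity, as in the earlier examples discussed in the introduction. What we add to $K$-regularity is that the normalization is smooth and bijective.

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
  Let $W$ be the cuspidal cubic of Example \ref{ex:cusp}, and let $X = W^N$. This is an integral projective surface with hypersurface singularities along a copy of $E$. Its normalization $\nu : P \to X$ is a $\bP^1$-bundle over $E$. The map $\nu$ is an isomorphism outside the singular curve, and the reduced preimage of that curve maps isomorphically onto it.

  By Theorem \ref{thm:general}, $X$ is $K$-regular, so $K(X)$ agrees with homotopy $K$-theory $KH(X)$. The latter satisfies cdh descent \cite{LT}, and hence $\nu^* : K_*(X) \to K_*(P)$ is an isomorphism. Comparing the localization sequences of the singular curve and its preimage shows that $\nu_* : K_*(P) = G_*(P) \to G_*(X)$ is an isomorphism as well.

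  Let $\xi \in K_0(P)$ be the class with $\nu_* \xi = [\cO_X]$. It has rank one, and classes of rank zero in $K_0(P)$ are nilpotent, so $\xi$ is a unit. By the projection formula, the Cartan map is
  \begin{equation}
    \alpha \mapsto \alpha \cdot [\cO_X] = \nu_*(\nu^*\alpha \cdot \xi),
  \end{equation}
  which is a composite of three isomorphisms.
\end{proof}

\begin{remark}
  \label{rem:cartan}
  There is no analog of Theorem \ref{thm:main} for the Cartan map. If $K_0(X) \to G_0(X)$ is surjective, then for every point $x$ the group $G_0(\cO_{X,x})$ is generated by the class of $\cO_{X,x}$. When this ring is normal, its divisor class group must therefore vanish.
\end{remark}

\subsection{Questions}
We end with three questions that our construction leaves open.
\begin{enumerate}
\item If $U$ is normal, can the compactification $X$ in Theorem \ref{thm:main} be chosen normal? The Rees algebras that we use need not be normal, and normalizing them may introduce singularities into the fixed locus.
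\item Does $\Psi$ induce an equivalence on \emph{every} localizing invariant?
\item Does every singularity type over a finite field occur on a $K$-regular projective scheme? In that case all line bundles of degree zero on $E$ have finite order, so \eqref{eq:acyclic} is not available.
\end{enumerate}

\end{document}
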